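\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Mbar}{\overline{\mathrm{M}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\git}{/\!/}

\title{Equations and tangent cones for point configurations on a rational normal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

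\begin{document}

\begin{abstract}
Let $V_{d,n}\subseteq(\PP^d)^n$ be the closure of the set of $n$-tuples lying on a rational normal curve. Caminata, Giansiracusa, Moon, and Schaffler found its equations for $d=2$. For $d\ge3$ their Gale equations also vanish on all degenerate configurations, and they determined the zero locus only as a set. We address both points. For all $d$ and $n$ we give a matrix whose maximal minors vanish exactly on $V_{d,n}$. Equations involving $\binom{d+2}{2}$ points suffice, and this number is optimal. In characteristic zero we compute the tangent cone at every configuration without automorphisms. It follows that there the Gale equations define $V_{d,n}$ as a scheme, and that this scheme is normal and Cohen--Macaulay. The hypothesis cannot be dropped: for $d\ge3$ and $n\ge d+4$, the variety $V_{d,n}$ is never normal, and the Gale scheme is reduced on the non-degenerate locus only when $n=d+4$.
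\end{abstract}

\maketitle

\section{Introduction}

One rational normal curve passes through $d+3$ general points of $\PP^d$, and it is a condition of codimension $d-1$ for a further point to lie on it. Speyer and Sturmfels asked for polynomials expressing these conditions. More precisely, let $U_{d,n}\subseteq(\PP^d)^n$ be the set of $n$-tuples of distinct points on a rational normal curve. The problem is to find equations for its closure, the \emph{Veronese compactification} $V_{d,n}$.

Caminata, Giansiracusa, Moon, and Schaffler \cite{CGMS18} solved the problem scheme-theoretically for conics, and proved that $V_{2,n}$ is normal and Cohen--Macaulay. For $d\ge3$ they used the Gale transform to construct a scheme $W_{d,n}$, defined by quartics in the maximal minors of the coordinate matrix. It contains $V_{d,n}$, but also the locus $Y_{d,n}$ of configurations lying in a hyperplane. They showed that $W_{d,n}=V_{d,n}\cup Y_{d,n}$ as sets when $d=3$ or $n=d+4$, and so obtained equations for $V_{d,n}$ itself in the cases $(d,n)=(3,7),(3,8),(4,8)$. Here we remove the extra component for all $(d,n)$, and we study the scheme structure.

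\subsection{Results and proof outlines}

The field $\Bbbk$ is algebraically closed. Since $V_{d,n}=(\PP^d)^n$ when $d=1$ or $n\le d+3$, we assume $d\ge2$ and $n\ge d+4$. We write $[n]=\{1,\dots,n\}$ and $\bp=(p_1,\dots,p_n)$. Our first result holds in every characteristic.

\begin{theorem}\label{thm:A}
Let $h=\binom{d+2}{2}$.
\begin{enumerate}
\item $V_{d,n}$ is defined set-theoretically by the maximal minors of the matrix $\mathbf M_{d,n}$ of Definition~\ref{def:M}. Its entries are integers and integer multiples of coordinates.
\item For $n\ge h$, the pullbacks of the maximal minors of $\mathbf M_{d,h}$ along the forgetful maps define $V_{d,n}$ set-theoretically. No system of equations, each involving fewer than $h$ of the points, does so.
\item $V_{3,n}$ is defined set-theoretically by the Gale equations together with two conditions on plane projections: any ten points lie on a cubic, and the cubic through any nine has discriminant zero.
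\end{enumerate}
\end{theorem}

The idea in (1) is to apply the Gale equations, not to the row space of the coordinate matrix, but to an unknown $(d+1)$-dimensional space containing it. The unknown is then eliminated by a Macaulay matrix. For $d=2$, the number $h=6$ is the one in \cite[Theorem 1.1]{CGMS18}.

The second result extends the scheme-theoretic statements about conics to all $d$. A configuration is \emph{automorphism-free} if only the identity of $\PP^d$ fixes all its points. Such points may coincide, and they may lie only on reducible curves.

\begin{theorem}\label{thm:B}
Assume $\operatorname{char}\Bbbk=0$. On the open set of automorphism-free configurations:
\begin{enumerate}
\item $V_{d,n}=W_{d,n}$ as schemes, and the maximal minors of $\mathbf M_{d,n}$ also generate the ideal sheaf of $V_{d,n}$;
\item $V_{d,n}$ is normal and Cohen--Macaulay, with rational singularities.
\end{enumerate}
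Consequently, for any linearization with no strictly semistable points, $V_{d,n}\git\mathrm{SL}_{d+1}$ equals $W_{d,n}\git\mathrm{SL}_{d+1}$ as a scheme, and it is normal with rational singularities.
\end{theorem}

We attach to the configuration the tree that decomposes its matroid into $2$-sums. The Gale equations say that certain cross-ratios are well defined on $W_{d,n}$. These cross-ratios generate the maximal ideal, and they satisfy the relations of an algebra built from the cotangent line bundles on spaces $\Mbar_{0,s}$. A dimension count identifies this algebra with the ring of the tangent cone (Theorem~\ref{thm:cone}).

The third result shows what cannot be improved. Let $N_d$ be the number of rational plane curves of degree $d$ through $3d-1$ general points. Thus $N_3=12$, $N_4=620$, and $N_5=87304$ \cite{KM94}.

\begin{theorem}\label{thm:C}
Assume $\operatorname{char}\Bbbk=0$ and $d\ge3$.
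\begin{enumerate}
\item $W_{d,n}\setminus Y_{d,n}$ is reduced if and only if $n=d+4$.
\item $V_{d,n}$ is not normal. Thus conics are the only non-trivial case in which the Veronese compactification is normal.
\item If $n\ge3d$, every system of multi-homogeneous set-theoretic equations for $V_{d,n}$ contains one of total degree at least $3d^2N_d$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not find generators of the prime ideal of $V_{d,n}$, nor do we determine its ideal sheaf in general at configurations with automorphisms. The matrix $\mathbf M_{d,n}$ is very large, and we do not claim that its size is optimal. By Theorem~\ref{thm:C}(3), however, equations of very high degree are unavoidable. For $d=3$ that bound is attained by the discriminants in Theorem~\ref{thm:A}(3).
\end{remark}

\subsection{Background and context}

The quotients $V_{d,n}\git\mathrm{SL}_{d+1}$ are birational models of $\Mbar_{0,n}$ related to conformal blocks \cite{Gia13,GJM13}. Caminata and Schaffler \cite{CS21} rewrote the Gale equations as lifts of the conic equation, and we use them in that form. The results for conics were extended to hypersurfaces in \cite{CMS23}. Agostini, Ramesh, and Shen \cite{ARS25} studied the corresponding subvariety of the Grassmannian, known as the ABCT variety, and determined its scheme structure in rank three. Non-normality of $V_{3,n}$ for $n\ge8$ is \cite[Proposition 4.28]{CGMS18}. The set-theoretic equality of \cite[Conjecture 4.23]{CGMS18} is a preliminary step for us (Proposition~\ref{prop:points}).

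Several of our tools are borrowed. Theorem~\ref{thm:B} depends on results of Polishchuk and Rains \cite{PR24} and Pandharipande \cite{Pan97}, which we state in Theorem~\ref{thm:psi}. The matroid theory is due to Tutte and to Cunningham and Edmonds, and Lemma~\ref{lem:3conn} parallels the known characterization of $2$-sums of uniform matroids by excluded minors (see \cite{CO03}). The linear independence argument in Theorem~\ref{thm:A}(2) is the usual one in Helly-type theorems for hypersurfaces \cite{DF87}. Theorem~\ref{thm:C}(2) uses the geometric technique of Kempf, Lascoux, and Weyman \cite{Wey03}.

\section{Curves, configurations, and the Gale equations}

In this section we move the problem to the Grassmannian, where deletion, contraction, and duality are available. We then describe the closed points of the Gale scheme.

Call a curve in $\PP^d$ \emph{admissible} if it is reduced and connected, has degree at most $d$, and has only rational components.

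\begin{lemma}\label{lem:adm}
A configuration is in $V_{d,n}$ if and only if it lies on an admissible curve.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.4]{CGMS18}, $V_{d,n}$ is the image of the evaluation map $\Mbar_{0,n}(\PP^d,d)\to(\PP^d)^n$. The image of such a stable map is admissible. Conversely, add lines to an admissible curve until its degree is $d$, and glue the normalizations of the components along a spanning tree. After inserting contracted components to separate the special points, we obtain a stable map through the configuration.
\end{proof}

\subsection{Passing to the Grassmannian}

Let $E$ be a finite set. A point $L$ of the Grassmannian $G(r,E)$ is the row space of a rank $r$ matrix with columns $v_i\in\Bbbk^r$, $i\in E$. We write Pl\"ucker coordinates as brackets $[i_1\cdots i_r]$. The \emph{matroid} of $L$ is that of the vectors $v_i$.

Let $\cU(r,E)$ be the set of $L$ with $v_i=\lambda_i(1,x_i,\dots,x_i^{r-1})$, where the $x_i$ are distinct and the $\lambda_i$ are nonzero. Let $\cV(r,E)$ be its closure. This is irreducible, of dimension $2|E|-4$ if $2\le r\le|E|-2$.

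For $|K|=r-2$ and distinct $i,j,k,l\notin K$, put
\[
\theta_K(ij|kl)=\big([Kik][Kjl],\ [Kil][Kjk]\big).
\]
The difference of the two entries is $[Kij][Kkl]$. Hence reordering $i,j,k,l$ changes $\theta_K$ by an invertible linear map that does not depend on $K$. On $\cU$ the brackets are Vandermonde determinants, so $\theta_K(ij|kl)$ is proportional to $(x_{ik}x_{jl},x_{il}x_{jk})$, where $x_{ab}=x_a-x_b$.

\begin{definition}
The \emph{Gale quartics} are the determinants
\[
\psi=\det\big(\theta_{K_0a}(ij|kl),\ \theta_{K_0b}(ij|kl)\big),
\]
where $|K_0|=r-3$ and $I=\{a,b,i,j,k,l\}$ is a set of six indices outside $K_0$. Let $\cW(r,E)\supseteq\cV(r,E)$ be the subscheme of $G(r,E)$ that they define.
\end{definition}

Up to sign, $\psi$ is the determinant expressing that the six vectors indexed by $I$, taken modulo those indexed by $K_0$, lie on a conic \cite[Remark 3.3]{CGMS18}. For $r=d+1$ and $E=[n]$ these are, up to sign, the equations of $W_{d,n}$ \cite[Proposition 4.1]{CS21}. The space of rank $d+1$ matrices without zero columns maps smoothly onto $(\PP^d)^n\setminus Y_{d,n}$, and onto an open subset of $G(d+1,[n])$. On this space $V_{d,n}$ and $\cV$ have the same preimage, and so do $W_{d,n}$ and $\cW$. Local questions may therefore be studied on either side.

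We use three operations.

\emph{Rescaling} the columns preserves $\cU$, $\cV$, and $\cW$.

\emph{Minors.} For disjoint $K,S\subseteq E$, the minor $L/K|S$ has Pl\"ucker coordinates $[KJ]$ with $J\subseteq S$. It is defined where these are not all zero, and every minor of the matroid arises in this way. Gale quartics pull back to Gale quartics, so taking a minor maps $\cW$ to $\cW$ as schemes.

\emph{Duality.} By Lagrange interpolation, $\cU$ consists of the row spaces of the matrices $[\mathrm{Id}\,|\,A]$ with $A=(u_iw_j/(x_i-y_j))$, where the $u_i,w_j$ are nonzero and the $x_i,y_j$ are all distinct. The map $L\mapsto L^\perp$ replaces $A$ by $-A^t$, so it preserves $\cU$ and $\cV$. It also preserves $\cW$. Indeed, it takes the quartic for $(K_0,I)$ to a binomial in the same two monomials as the quartic for $(E\setminus(K_0\cup I),I)$. Both vanish on $\cU$, where no bracket does, so they are proportional.

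\begin{lemma}\label{lem:small}
If $\operatorname{char}\Bbbk=0$ and $\min(r,|E|-r)\le3$, then $\cW(r,E)=\cV(r,E)$ as schemes.
\end{lemma}

\begin{proof}
By duality assume $r\le3$. For $r\le2$ both are the whole Grassmannian. The case $r=3$ is proved in \cite[\S4]{ARS25}.
\end{proof}

\subsection{The points of the Gale scheme}

\begin{lemma}\label{lem:3conn}
If $|E|\ge4$ and $L\in\cW(r,E)$ has a $3$-connected matroid $M$, then $L\in\cU(r,E)$. In particular $M$ is uniform.
\end{lemma}

\begin{proof}
We induct on $|E|$. Rank two is clear, and corank two follows by duality, so assume $r\ge3$ and $|E|-r\ge3$.

Tutte's Wheels-and-Whirls Theorem \cite[\S8.8]{Oxl11} says that either $M$ is a wheel or a whirl, or some $M\setminus e$ or $M/e$ is $3$-connected. In the first case $L$ has a minor consisting of the vertices of a plane triangle and one more point on each side. These six points lie on no conic, which contradicts $L\in\cW$.

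By duality and induction, we may thus assume that the points other than $e$ are at least $r+2$ distinct points of a rational normal curve $C$. Take $r$ of them as coordinate points, so that $C$ is parametrized by $z_i=1/(x_i-y)$. Projection from $r-3$ coordinate points maps $C$ to the smooth conic
\[
x_{jk}z_jz_k+x_{ki}z_kz_i+x_{ij}z_iz_j=0,
\]
and it maps five of the remaining points to distinct points. Hence a Gale quartic forces $v_e=(z_i)$ to satisfy this equation, for all $i,j,k$. If some $z_i$ is zero, then $v_e$ is a coordinate point. Otherwise $1/z_i$ is an affine function of $x_i$. In both cases $v_e$ lies on $C$. It differs from the other points because $M$ is simple.
\end{proof}

\begin{proposition}\label{prop:points}
If $L\in\cW(d+1,[n])$ has no zero column, then $L\in\cV(d+1,[n])$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:adm}, it suffices to show that the points of any $L\in\cW(r,E)$ without zero columns lie on an admissible curve in $\PP^{r-1}$, or on a point if $r=1$. We induct on $|E|$. If the matroid is $3$-connected, this is Lemma~\ref{lem:3conn}, or it is trivial because $|E|\le3$.

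If $L=L_1\oplus L_2$, both summands are minors of $L$. We join their curves by a line, and the degree is at most $(r_1-1)+(r_2-1)+1=r-1$.

Otherwise $E=S_1\sqcup S_2$, where $|S_i|\ge2$ and the spans of $S_1$ and $S_2$ meet in a line $\Bbbk v$. Let $L_i$ consist of $S_i$ and $v$. Choose $K\subseteq S_2$ completing $v$ to a basis of the span of $S_2$. Modulo $K$, some vector of $S_2$ is a nonzero multiple of $v$. So $L_1$ is a rescaled minor of $L$, and so is $L_2$. Their curves meet at $[v]$, and the union has degree at most $(r_1-1)+(r_2-1)=r-1$.
\end{proof}

\section{Eliminating the degenerate component}

In this section we prove Theorem~\ref{thm:A} and the degree bound in Theorem~\ref{thm:C}. We put $r=d+1$, and $A=(a_{ti})$ is the $r\times n$ matrix of homogeneous coordinates on $(\PP^d)^n$.

\subsection{Determinantal equations}

Let $P=\bigoplus_mP_m$ be the Pl\"ucker coordinate ring of $G(r,[n])$. For $t\in[r]$ and $J=\{j_0<\dots<j_r\}\subseteq[n]$, put
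\[
\ell_{t,J}=\sum_{s=0}^r(-1)^sa_{tj_s}[J\setminus j_s].
\]
These linear forms all vanish at $L$ if and only if every row of $A$ lies in $L$.

\begin{definition}\label{def:M}
Let $\mu=4r(n-r)$. Then $\mathbf M_{d,n}$ is the matrix, in the bases of standard monomials, of the map
\[
\bigoplus_\psi P_{\mu-4}\ \oplus\ \bigoplus_{t,J}P_{\mu-1}\longrightarrow P_\mu
\]
given by multiplication by the Gale quartics $\psi$ and the forms $\ell_{t,J}$. Its \emph{maximal minors} are those of size $\dim P_\mu$.
\end{definition}

This map is graded by $\mathbb Z^n$. Hence each entry is an integer or an integer multiple of one coordinate, and the minors are multi-homogeneous.

\begin{theorem}\label{thm:det}
The scheme defined by the maximal minors of $\mathbf M_{d,n}$ has support $V_{d,n}$. Away from $Y_{d,n}$ it equals $W_{d,n}$.
\end{theorem}

\begin{proof}
The pairs $(A,L)$ with $L\in\cV$ containing the rows of $A$ form a vector bundle over the projective variety $\cV$. Its image in the space of matrices is closed, and the matrices representing points of $U_{d,n}$ are dense in that image. So a matrix $A$ without zero columns represents a point of $V_{d,n}$ if and only if its rows lie in some $L\in\cV$. Any $L$ containing these rows has no zero column. By Proposition~\ref{prop:points}, we conclude that $A$ represents a point of $V_{d,n}$ if and only if the $\psi$ and the $\ell_{t,J}$ have a common zero on the Grassmannian.

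If they have one, evaluation there is a nonzero functional on $P_\mu$ that kills the image of $\mathbf M_{d,n}$. If they have none, their ideal contains a system of parameters of $P$ consisting of $r(n-r)+1$ quartics. The ring $P$ is Cohen--Macaulay with $a$-invariant $-n$. So its quotient by these quartics vanishes in degrees above $4r(n-r)+4-n$, which is less than $\mu$. Hence $\mathbf M_{d,n}$ is surjective. This proves the first claim.

The maximal minors generate the zeroth Fitting ideal of the cokernel. An $r$-vector whose wedge with each of $r$ independent vectors is zero is a multiple of their product. So, where $A$ has rank $r$, the $\ell_{t,J}$ generate the kernel of the map $P_1\otimes\cO\to\cO$ given by evaluation at the row space of $A$. There the cokernel of $\mathbf M_{d,n}$ is locally isomorphic to $\cO/(\psi(A))$, whose Fitting ideal is the ideal of $W_{d,n}$.
\end{proof}

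\subsection{The number of points in an equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Suppose $\bp\notin V_{d,n}$, and let $S\subseteq[n]$ be minimal such that the $p_i$ with $i\in S$ lie on no admissible curve. For $i\in S$, choose an admissible curve $C_i$ through the other points of $S$. Then $p_i\notin C_i$. The cone joining $p_i$ to $C_i$ has dimension at most two, so a general projection $\pi$ to $\PP^2$ has $\pi(p_i)\notin\pi(C_i)$ for all $i$. Hence there is a ternary form of degree $d$ vanishing at every $\pi(p_j)$ with $j\in S\setminus i$, but not at $\pi(p_i)$. These $|S|$ forms are linearly independent, so $|S|\le h$. Thus some $h$ of the points form a configuration outside $V_{d,h}$, and Theorem~\ref{thm:det} applies.

For optimality, take the $h$ pairwise intersections of $d+2$ general lines in a plane, and repeat one of them to reach $n$ points. Each line contains $d+1$ of the points, so it is a component of any curve of degree at most $d$ through them all. Hence the configuration is not in $V_{d,n}$. But if we omit the intersection of two lines, the remaining points lie on the other $d$ lines, which form an admissible curve. So any fewer than $h$ of the points can be completed to a point of $V_{d,n}$. They therefore satisfy every equation of $V_{d,n}$ that involves only them.
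\end{proof}

\subsection{Twisted cubics, and a lower bound for the degree}

Let $\Pi$ be a $3\times4$ matrix of indeterminates. For ten indices, form the $10\times10$ determinant of the cubic monomials in the vectors $\Pi v_i$. For nine indices, form the ternary cubic whose coefficients are the signed maximal minors of the corresponding $9\times10$ matrix, and take its discriminant. The following is the precise form of Theorem~\ref{thm:A}(3).

\begin{proposition}
The Gale quartics, together with the coefficients of these determinants and discriminants as polynomials in $\Pi$, define $V_{3,n}$ set-theoretically.
\end{proposition}

\begin{proof}
A general plane projection of a twisted cubic is a singular cubic, so the equations vanish on $V_{3,n}$. Conversely, let $\bp$ satisfy them. By Proposition~\ref{prop:points} we may assume that $\bp$ lies in a plane, and we choose $\Pi$ to be an isomorphism on that plane.

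The determinants vanish, so some plane cubic contains $\bp$. If it is unique, then nine of the points determine it, and its discriminant is zero. If it is not unique, a pencil of such cubics contains a singular member. The support of a singular plane cubic is admissible, so $\bp\in V_{3,n}$.
\end{proof}

The discriminants have degree $12\cdot3=36$ in each of nine points, hence total degree $324=3\cdot3^2N_3$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Restrict the equations to the configurations $(q_1,\dots,q_{3d},q_{3d},\dots,q_{3d})$ with all $q_i$ in a fixed plane. An admissible curve through these points projects to a plane curve of degree at most $d$ with rational components. Such curves depend on at most $3d-1$ parameters, so a general configuration of this kind is not in $V_{d,n}$. Hence some equation restricts to a nonzero form $F$ on $(\PP^2)^{3d}$.

Fix general values for all the points but $q_i$. Then $F$ is a nonzero form in $q_i$ that vanishes on $N_d$ distinct irreducible curves of degree $d$. So $F$ has degree at least $dN_d$ in each of the $3d$ points.
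\end{proof}

\section{The scheme structure at automorphism-free configurations}

In this section $\operatorname{char}\Bbbk=0$, and we prove Theorem~\ref{thm:B}. We first encode a configuration by a tree. We then use the tree to construct functions on $\cW$, and finally we compute the tangent cone.

A configuration is automorphism-free if and only if it is non-degenerate and its matroid is connected. Indeed, a splitting of $\Bbbk^{d+1}$ with every $v_i$ in one of the two summands gives a one-parameter group of automorphisms. Conversely, if the $v_i$ span, the eigenspaces of a non-trivial automorphism give such a splitting. So we fix $L\in\cW(d+1,[n])$ with connected matroid.

\subsection{The tree of a configuration}

A \emph{weighted tree} is a tree in which each non-leaf vertex $v$, called a \emph{node}, has valence $s_v\ge3$ and a weight $1\le r_v\le s_v-1$. The node is \emph{white} if $r_v=1$, \emph{black} if $r_v=s_v-1$, and \emph{grey} otherwise. The \emph{branches} at $v$ are the components of the complement of $v$. An edge is \emph{inner} if it joins two nodes.

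An orientation is \emph{balanced} if exactly $r_v$ edges point to each node $v$. Its \emph{sources} are the leaves whose edge points away from the leaf. We use two elementary facts.
\begin{enumerate}
\item[(T1)] Once one edge at a node is oriented, the other edges there can be oriented so as to balance it. Hence orientations extend outward from a subtree.
\item[(T2)] Two orientations of a set of edges with the same in-degree at each node differ along edge-disjoint directed paths from leaf to leaf.
\end{enumerate}

By the theorem of Cunningham and Edmonds \cite[\S8.3]{Oxl11}, a connected matroid is an iterated $2$-sum, along a tree, of circuits, cocircuits, and $3$-connected matroids. No two circuits are adjacent, no two cocircuits are adjacent, and every summand is isomorphic to a minor. For $L$ all the summands are uniform, by Lemma~\ref{lem:3conn}. A basis of a $2$-sum comes from bases of the two summands, exactly one of which contains the shared element. We therefore obtain a weighted tree $\tau$ with leaves $[n]$ such that:
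\begin{itemize}
\item the bases of $L$ are the sets of sources of the balanced orientations;
\item no two white nodes are adjacent, and no two black nodes are adjacent.
\end{itemize}

Minors can be read from the tree. Let $\tau_S$ be the subtree spanned by a set $S$ of leaves, and let $s'_v$ be the valence of a node $v$ in $\tau_S$. Choose $1\le r'_v\le s'_v-1$ with $0\le r_v-r'_v\le s_v-s'_v$. By (T1), we can orient the edges outside $\tau_S$ so that $r_v-r'_v$ of them point to each node $v$ of $\tau_S$ and all other nodes are balanced. Let $K$ be the set of sources. By (T2), the bases of $L/K|S$ are described by $\tau_S$ with the weights $r'_v$, after erasing the nodes of valence two.

In this construction white and black nodes keep their colour. A grey node can be given either colour if $s'_v=3$, and it can be kept grey if $s'_v\ge4$.

\subsection{Cross-ratios}

Four leaves form a \emph{star} at $v$ if they lie in four different branches at $v$. Otherwise they are \emph{split}, say as $ij|kl$. This means that the path from $i$ to $j$ and the path from $k$ to $l$ are disjoint. These two paths are then joined by a third, the \emph{bridge}.

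A quadruple is \emph{visible} if it is a star at a grey node, or if it is split and the nodes of its bridge, including the ends, are neither all white nor all black. In $\tau$ itself every split quadruple is visible.

\begin{lemma}\label{lem:visible}
Suppose that the bases of a point of a Grassmannian are described by a weighted tree, and let $q$ be a quadruple of leaves.
\begin{enumerate}
\item There is a set $K$ with $\theta_K(q)\ne0$ if and only if $q$ is visible.
\item Any two such sets are linked by a chain of such sets, with consecutive ones differing by a single exchange.
\item For such $K$, all six brackets $[Kab]$ with $a,b\in q$ are nonzero if $q$ is a star. If $q$ is split as $ij|kl$, then $[Kik][Kjl]=[Kil][Kjk]\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the four legs if $q$ is a star, and the union of the two disjoint paths if $q$ is split. We have $\theta_K(q)\ne0$ if and only if $K\cup q'$ and $K\cup q''$ are bases for some partition of $q$ into pairs $q',q''$. By (T2), the two orientations then differ exactly along $\Gamma$, and in the split case $q'$ is not $ij$ or $kl$.

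So $K$ is the set of sources of an orientation of the edges outside $\Gamma$ with in-degree $r_v-\frac12\deg_\Gamma v$ at each node. Conversely, such an orientation can be completed along $\Gamma$ for every allowed choice of $q'$. This proves (3). For (2), apply (T2) to two such orientations and reverse one path at a time.

It remains to decide when such an orientation exists. By (T1), we need only consider the nodes of the subtree spanned by $q$. For a star at $v$ the only condition is $0\le r_v-2\le s_v-4$, which says that $v$ is grey.

For a split quadruple we must orient the bridge. A node of the bridge can be a sink of the bridge unless it is white, and a source unless it is black. An interior node can always have one bridge edge coming in and one going out. So there is no solution if all the nodes are white or all are black. Otherwise there is one. If both ends are white, orient the bridge toward a node that is not white. If both are black, orient it away from a node that is not black. In the remaining cases orient it from one end to the other.
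\end{proof}

Write the points near $L$ as $[\mathrm{Id}\,|\,A]$, using a basis of $L$. The bipartite graph of nonzero entries of $A$ at $L$ is connected, because the matroid is. Fix a spanning tree of this graph, and let $\Sigma$ be the slice on which the corresponding $n-1$ entries keep their values. Rescaling identifies a neighbourhood of $L$ with $\mathbb G_m^{n-1}\times\Sigma$, compatibly with $\cV$ and $\cW$. Let $(\cO,\fm)$ be the local ring of $\cW\cap\Sigma$ at $L$. By Proposition~\ref{prop:points}, $L$ lies on $\cV\cap\Sigma$, so
\begin{equation}\label{eq:dim}
\dim\cO\ge n-3.
\end{equation}

If $i,j,k,l$ form a star at a grey node, or are split as $ij|kl$, choose $K$ as in Lemma~\ref{lem:visible} and define
\[
\chi(ij|kl)=\frac{[Kik][Kjl]}{[Kil][Kjk]}\in\cO^\times,\qquad\epsilon(ij|kl)=\chi(ij|kl)-1.
\]
By Lemma~\ref{lem:visible}(2) and the Gale quartics, \emph{these elements do not depend on $K$}. By part (3), $\epsilon$ is a unit for a star, and it lies in $\fm$ for a split quadruple. Clearly $\chi(ij|kl)=\chi(kl|ij)=\chi(ji|kl)^{-1}$.

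\begin{lemma}\label{lem:generate}
The elements $\chi-\chi(L)$ generate $\fm$.
\end{lemma}

\begin{proof}
Let $A+\delta\dot A$, with $\delta^2=0$, be a tangent vector to $\cW\cap\Sigma$ at $L$ along which every $\chi$ is constant. Consider the bipartite graph of the entries with $a_{ij}\ne0$ and $\dot a_{ij}=0$. It contains our spanning tree, so it is connected.

Suppose $\dot A\ne0$. Choose an entry with $\dot a_{ij}\ne0$ whose row and column are at minimal distance in this graph, and take a shortest path between them. In the submatrix on the rows and columns of the path, all the other entries are constant, by minimality. They are nonzero exactly on the edges of the path, since the path is shortest.

Pivot on alternate interior edges of the path. This leaves a $2\times2$ matrix with three nonzero constant entries and fourth entry $a_{ij}+\delta\dot a_{ij}$. It represents a rank two minor on four elements, for which $\theta_K\ne0$ and the ratio of the two entries of $\theta_K$ is not constant. That quadruple is visible and its $\chi$ is not constant, a contradiction.
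\end{proof}

We do not yet know that $\cO$ is reduced, so identities among cross-ratios need proof. We obtain them from small minors.

\begin{lemma}\label{lem:identities}
Let $S$ be a set of five leaves. Alternatively, given adjacent white and black nodes, let $S$ consist of three leaves in distinct branches at each of them, away from the edge joining them. Then every polynomial relation among the $\chi$ of visible quadruples in $S$ that holds on $\cU$ also holds in $\cO$.
\end{lemma}

\begin{proof}
It suffices to find a minor on at most seven elements, including $S$, in which these quadruples remain visible. For such a minor $\cW=\cV$, by Lemma~\ref{lem:small}. The relation then holds in its local ring, and we pull it back to $\cO$. In the case of six leaves, the minor on $S$ itself will do.

Let $|S|=5$. Ignoring nodes of valence two, $\tau_S$ has a central node $w$ and at most two further nodes, which are trivalent and adjacent to $w$. Every star in $S$ is at $w$, and every bridge contains the path from $w$ to one of the further nodes.

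If $w$ is grey, keep it grey. If $w$ is trivalent in $\tau_S$, this requires adding one leaf from a new branch at $w$.

Suppose that $w$ is white, and let $u$ be a further node. If $u$ is not white, make it black. If $u$ is white, then some node of $\tau$ between $u$ and $w$ is not white. Add a leaf from a new branch at that node, and make the node black. The case of black $w$ is symmetric. In all cases we have added at most two leaves.
\end{proof}

On $\cU$ we have $\chi(ij|kl)=x_{ik}x_{jl}/(x_{il}x_{jk})$ and $\epsilon(ij|kl)=x_{ij}x_{kl}/(x_{il}x_{jk})$. So the lemma gives
\begin{align}
\chi(ij|kl)\,\chi(jm|kl)&=\chi(im|kl),\label{eq:add}\\
\epsilon(ij|km)\,\epsilon(im|kl)&=-\epsilon(ij|kl)\label{eq:mult}
\end{align}
in $\cO$, whenever all three terms are defined. For six leaves as in the lemma, with $i,i',j$ on one side and $k,k',l$ on the other, it also gives
\begin{equation}\label{eq:rank1}
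\epsilon(ij|kl)\,\epsilon(i'j|k'l)=\epsilon(ij|k'l)\,\epsilon(i'j|kl).
\end{equation}

\subsection{The tangent cone}

Let $\mathbb L_1,\dots,\mathbb L_s$ be the cotangent line bundles on $\Mbar_{0,s}$. They are globally generated. By \cite{Kap93}, $H^0(\mathbb L_e)$ is the space of formal combinations $\sum_{f\ne e}c_ff$ with $\sum c_f=0$. Such a combination corresponds to the value at $x_e$ of the differential with residues $c_f$ at the points $x_f$.

\begin{theorem}\label{thm:psi}
Let $\Psi=\bigoplus_{a\in\mathbb N^s}H^0(\Mbar_{0,s},\mathbb L_1^{a_1}\otimes\dots\otimes\mathbb L_s^{a_s})$.
\begin{enumerate}
\item \textup{(Polishchuk--Rains \cite{PR24})} $\Psi$ is generated in total degree one, and its ideal of relations is generated by quadrics.
\item \textup{(Pandharipande \cite{Pan97})} The line bundles in this sum have no higher cohomology.
\end{enumerate}
\end{theorem}

The quadrics are easy to list. Place $x_e$ at $\infty$ and $x_{e'}$ at $0$. Up to common factors, the bases $\{f-e'\}$ of $H^0(\mathbb L_e)$ and $\{f-e\}$ of $H^0(\mathbb L_{e'})$ become $\{x_f\}$ and $\{1/x_f\}$. So there are no relations in $\Sym^2H^0(\mathbb L_e)$, and those in $H^0(\mathbb L_e)\otimes H^0(\mathbb L_{e'})$ say exactly that
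\begin{equation}\label{eq:psi}
(f-e')\otimes(f-e)\quad\text{is independent of }f\ne e,e'.
\end{equation}

For an edge $e$ at a node $v$ of $\tau$, let $\widetilde H_{v,e}$ be the space of combinations, with sum zero, of the other edges at $v$. We define a space $H_{v,e}$ and an algebra $\Psi_v$ as follows.
\begin{itemize}
\item If $v$ is white or black, put $H_{v,e}=\widetilde H_{v,e}$. Let $\Psi_v$ be the algebra $\Psi$ with markings indexed by the edges at $v$.
\item If $v$ is grey, let $H_{v,e}\subseteq\widetilde H_{v,e}$ be the line spanned by one difference of two edges. Put $\Psi_v=\Sym(\bigoplus_eH_{v,e})$.
\end{itemize}
Finally, set
\[
R_\tau=\bigoplus_a\bigotimes_v(\Psi_v)_a.
\]
Here $a$ assigns a nonnegative integer to each inner edge and zero to each leaf edge, and $(\Psi_v)_a$ is the graded piece given by the values of $a$ at $v$.

\begin{theorem}\label{thm:cone}
Let $c=\sum_{v\text{ grey}}(s_v-3)$. Then
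\[
\gr_\fm\cO\cong R_\tau[t_1,\dots,t_c].
\]
This is a normal domain of dimension $n-3$ with rational singularities.
\end{theorem}

\begin{proof}
\emph{Step 1: split quadruples.} Let $e=uv$ be an inner edge. For leaves $i,j$ on the side of $u$ and $k,l$ on the side of $v$, let $\bar\epsilon(ij|kl)$ be the class of $\epsilon(ij|kl)$ in $\fm/\fm^2$. We set it to zero if $i=j$ or $k=l$. By \eqref{eq:add}, it is additive in each pair.

Suppose that $i$ and $j$ lie in the same branch at $u$. Choose $m$ in a third branch at $u$. Both factors in \eqref{eq:mult} are then split, so $\bar\epsilon(ij|kl)=0$. The same holds at $v$. Therefore $\bar\epsilon(ij|kl)$ depends only on the branches containing the four leaves, and it defines a linear map
\[
\bar\epsilon\colon\widetilde H_{u,e}\otimes\widetilde H_{v,e}\to\fm/\fm^2.
\]

Suppose that $u$ is grey and that $i,j,m$ lie in distinct branches at $u$. Then $\epsilon(ij|km)$ is a unit, so by \eqref{eq:mult} the classes $\bar\epsilon(ij|kl)$ and $\bar\epsilon(im|kl)$ are nonzero multiples of each other. Hence restricting $\bar\epsilon$ to $H_{u,e}\otimes H_{v,e}$ does not change its image.

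\emph{Step 2: stars.} At a grey node $v$, choose one leaf from each branch, say $b_1,\dots,b_{s_v}$. By \eqref{eq:add}, replacing a leaf of a star by another leaf in the same branch multiplies its $\chi$ by a split $\chi$.

Now take a quadruple among the chosen leaves that contains $b_1,\dots,b_{g-1}$ but not $b_g$, where $g\le3$. Reorder it so that those leaves are in its second pair, and apply \eqref{eq:add} with $b_g$ as the fifth index. This writes its $\chi$ in terms of quadruples containing $b_1,\dots,b_g$. Reordering acts by M\"obius transformations that are regular at $L$. So the $\chi$ of each quadruple of chosen leaves is a rational function, regular at $L$, of the $s_v-3$ elements $\chi(b_mb_1|b_2b_3)$ with $m\ge4$.

Let $t_1,\dots,t_c$ be the classes in $\fm/\fm^2$ of these elements minus their values at $L$, as $v$ runs over the grey nodes. By Lemma~\ref{lem:generate}, the $t_i$ and the images of the spaces $H_{u,e}\otimes H_{v,e}$ generate $\gr_\fm\cO$.

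\emph{Step 3: relations.} By Theorem~\ref{thm:psi}(1), $R_\tau$ is a quotient of the tensor product, over the inner edges $e=uv$, of the Segre rings
\[
\bigoplus_{a\ge0}\Sym^aH_{u,e}\otimes\Sym^aH_{v,e}.
\]
In each degree, the kernel is the sum of the kernels coming from the individual nodes. So $R_\tau$ is generated by the spaces $H_{u,e}\otimes H_{v,e}$, subject to two kinds of relations:
\begin{enumerate}
\item[(a)] the $2\times2$ minors of each $H_{u,e}\otimes H_{v,e}$;
\item[(b)] for inner edges $e=uv$ and $e'=vu'$ at a white or black node $v$, the relations \eqref{eq:psi} tensored with $H_{u,e}\otimes H_{u',e'}$.
\end{enumerate}

Relations (a) are vacuous unless $e$ joins a white node to a black node. In that case they hold in $\gr_\fm\cO$ by \eqref{eq:rank1}.

For (b), take $i,j$ beyond $u$, take $k,l$ beyond $u'$, and take $m$ in the branch of a third edge $f$ at $v$. The relation says that $\bar\epsilon(ij|km)\,\bar\epsilon(im|kl)$ does not depend on $f$. By \eqref{eq:mult}, this product is the class of $-\epsilon(ij|kl)$ in $\fm^2/\fm^3$, so the relation holds. We obtain a surjection
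\begin{equation}\label{eq:surj}
R_\tau[t_1,\dots,t_c]\twoheadrightarrow\gr_\fm\cO.
\end{equation}

\emph{Step 4: dimension.} Let $X$ be the product of the spaces $\Mbar_{0,s_v}$ over the white and black nodes. For an inner edge $e$, let $\mathcal N_e$ be the tensor product of the bundles $\mathbb L_e$ coming from those ends of $e$ that are not grey. Let $T$ be the total space of $\bigoplus_e\mathcal N_e^{-1}$ over $X$.

Then $T$ is smooth and irreducible, and $R_\tau=H^0(T,\cO_T)$. So $R_\tau$ is a normal domain of dimension at most $\dim T$. Moreover
\[
\dim T+c=\sum_v(s_v-3)+\#\{\text{inner edges}\}=n-3.
\]
By \eqref{eq:dim}, the surjection \eqref{eq:surj} is an isomorphism, and $\dim R_\tau=\dim T$.

The map $T\to\operatorname{Spec}R_\tau$ is proper, because the $\mathcal N_e$ are globally generated. It has connected fibres, so it is birational. By Theorem~\ref{thm:psi}(2) and the K\"unneth formula, $H^i(T,\cO_T)=0$ for $i>0$. Hence $R_\tau$ has rational singularities.
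\end{proof}

\begin{example}
Take six points in $\PP^2$, three of them equal and the rest general. Then $\tau$ has one white node and one black node, both of valence four. The ring $R_\tau$ is the coordinate ring of the cone over $\PP^1\times\PP^1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\gr_\fm\cO$ is a normal Cohen--Macaulay domain of dimension $n-3$, so is $\cO$. The local ring of $\cV\cap\Sigma$ is a quotient of $\cO$ of the same dimension, so the two rings are equal. Thus $\cW=\cV$ near $L$. Rational singularities are preserved by deformation \cite{Elk78}, so they pass from the tangent cone to $\cO$. The statement about $\mathbf M_{d,n}$ follows from Theorem~\ref{thm:det}.

A stable configuration has finite stabilizer, so it is automorphism-free by the discussion at the start of this section. The last assertion now follows because good quotients preserve normality and rational singularities \cite{Bou87}.
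\end{proof}

\section{Configurations with automorphisms}

In this section $\operatorname{char}\Bbbk=0$, and we prove parts (1) and (2) of Theorem~\ref{thm:C}. Each comes from one configuration in $\PP^3$, which we then enlarge to all $(d,n)$.

\subsection{Four double points}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
For $n=d+4$, use Lemma~\ref{lem:small}. For the converse, we begin with $(d,n)=(3,8)$.

Consider variables $z_{ij}$ for $i\ne j$ in $[4]$, and the six monomials $z_{ij}z_{jk}z_{kl}z_{li}$ with $\{i,j,k,l\}=[4]$. Let $\Lambda$ be the quotient of $\Bbbk[z_{ij}]$ by all monomials that divide none of these six, and let $\sigma$ be the sum of the six. Give $z_{ij}$ the degree $e_i-e_j\in\mathbb Z^4$. Then $\Lambda$ vanishes outside the degrees in $\{0,\pm1\}^4$, and $\sigma\Lambda=\Bbbk\sigma$.

Let $A$ have diagonal entries $1$ and off-diagonal entries $z_{ij}$. Label the columns of $[\mathrm{Id}\,|\,A]$ by $1,2,3,4,1',2',3',4'$. We claim that this matrix satisfies all the Gale quartics over $\Lambda/(\sigma)$.

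A bracket $[J]$ is homogeneous, and the $i$-th entry of its degree is $1-|J\cap\{i,i'\}|$. Each index occurs $0$, $2$, or $4$ times in a Gale quartic, so all entries of its degree are even. The quartic therefore vanishes in $\Lambda$ unless its degree is zero. In that case $K_0$ is one member of a pair $\{i,i'\}$, say with $i=4$, and $I$ consists of the other three pairs.

Such a quartic is the conic determinant of $[\mathrm{Id}_3\,|\,B]$. Here $b_{ij}=a_{ij}$ if $K_0=\{4\}$, and $b_{ij}=a_{ij}-z_{i4}z_{4j}$ if $K_0=\{4'\}$. Up to sign this determinant is
\[
\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\prod_{i\ne\pi(j)}b_{ij}.
\]
In both cases $b_{ii}=1$, and $b_{ij}b_{ji}=0$ for $i\ne j$. So the sum equals $b_{12}b_{23}b_{31}+b_{13}b_{32}b_{21}$. This is $0$ in the first case and $-\sigma$ in the second, which proves the claim.

Now consider
\[
\Theta=[1'2'12][1'2'34][3'4'13][3'4'24]-[1'2'13][1'2'24][3'4'12][3'4'34].
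\]
It vanishes on $\cV$, by the Vandermonde formula. Monomials of degree at least five are zero in $\Lambda$. Keeping the lowest term of each bracket, we find that at our matrix
\begin{align*}
\pm\Theta&=-(z_{31}z_{42}-z_{32}z_{41})z_{14}z_{23}+z_{32}z_{41}(z_{13}z_{24}-z_{14}z_{23})\\
&=z_{13}z_{32}z_{24}z_{41}-z_{14}z_{42}z_{23}z_{31}.
\end{align*}
This is not a multiple of $\sigma$. So our $\Lambda/(\sigma)$-point lies on $\cW$ but not on $\cV$.

For general $n\ge d+5$, add $d-3$ new coordinates together with their unit vectors, and then repeat one column $n-d-5$ times. Under either operation, each Gale quartic becomes zero or an old Gale quartic. Insert the new unit vectors into each bracket of $\Theta$. The resulting polynomial vanishes on $\cV$ but not at the enlarged point.

The underlying closed point has no zero column, so $\cW$ and $\cV$ have the same support near it, by Proposition~\ref{prop:points}. Hence $\cW$ is not reduced there.
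\end{proof}

\begin{remark}
Four double points in general position in $\PP^3$ are strictly semistable for the symmetric linearization, and $\Theta$ is an invariant of multidegree $(2,\dots,2)$. So $W_{3,8}\git\mathrm{SL}_4$ is not reduced for that linearization. The hypothesis on the linearization in Theorem~\ref{thm:B} is therefore needed for the equality of schemes.
\end{remark}

\subsection{Seven coincident points}

\begin{proposition}\label{prop:V37}
$V_{3,7}$ is not normal at a configuration of seven equal points.
\end{proposition}

\begin{proof}
Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $G=G(4,[7])$. By duality and Lemma~\ref{lem:small}, $\cV$ is the degeneracy scheme of the map $\cO_G^7\to\Sym^2\mathcal Q$ given by the squares of the basis vectors. It has codimension two, and $\det\Sym^2\mathcal Q=\cO_G(4)$. So its ideal sheaf has the Hilbert--Burch resolution
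\[
0\to\Sym^2\mathcal Q^*(-4)\to\cO_G(-4)^7\to\mathcal I\to0.
\]

Let $\rho\colon Z\to G$ be the vector bundle of pairs $(A,L)$, where the rows of the $4\times7$ matrix $A$ lie in $L$. The map $\pi(A,L)=A$ is a proper birational map onto the space of matrices, so $R\pi_*\cO_Z=\cO$. It maps $Z'=\rho^{-1}(\cV)$ birationally onto the cone $\widehat V$ over $V_{3,7}$. The cokernel of $\cO_{\widehat V}\to\pi_*\cO_{Z'}$ is therefore $R^1\pi_*\rho^*\mathcal I$. This sheaf vanishes at every normal point of $\widehat V$.

For a bundle $\mathcal E$ on $G$, the global sections of $R^2\pi_*\rho^*\mathcal E$ are
\[
\bigoplus_\lambda S_\lambda\Bbbk^4\otimes H^2(G,\mathcal E\otimes S_\lambda\mathcal S^*).
\]
We apply Bott's theorem \cite[Chapter 4]{Wey03}. Add $(6,5,\dots,0)$ to the weight of the bundle. If an entry repeats, there is no cohomology. Otherwise there is nonzero cohomology in exactly one degree, the number of inversions.

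For $\mathcal E=\cO_G(-4)$, the shifted weight ends in $2,1,0$. The number of inversions is then a multiple of three, so $R^2\pi_*\rho^*\mathcal E=0$. Hence $R^1\pi_*\rho^*\mathcal I$ surjects onto
\[
\mathcal F=R^2\pi_*\rho^*\big(\Sym^2\mathcal Q^*(-4)\big).
\]
For $\mathcal E=\Sym^2\mathcal Q^*(-4)$ and $\lambda=(a,a,3,3)$ with $a\ge4$, the shifted weight is $(a+2,a+1,3,2,4,1,0)$. It has exactly two inversions. So the coherent sheaf $\mathcal F$ has infinitely many independent sections, and its support is not contained in the origin.

This support is closed and invariant under $\mathrm{GL}_4\times\mathrm{GL}_7$, so it contains every matrix of rank one. Thus $\widehat V$ is not normal at such matrices. Those without zero columns represent seven equal points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Fix $\PP^3\subseteq\PP^d$ and points $q_1,\dots,q_{d-3}$ that span $\PP^d$ together with it. By Lemma~\ref{lem:adm}, the formula
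\[
(p_1,\dots,p_7)\mapsto(p_1,\dots,p_7,q_1,\dots,q_{d-3},p_7,\dots,p_7)
\]
defines a map $V_{3,7}\to V_{d,n}$. Near its image it has a left inverse: project the first seven points to $\PP^3$ from the span of the next $d-3$. This left inverse lands in $V_{3,7}$, because projecting a rational normal curve from $d-3$ of its points gives a twisted cubic.

So each local ring of $V_{3,7}$ is a retract of a local ring of $V_{d,n}$. A retract of a normal domain is normal, and the result follows from Proposition~\ref{prop:V37}.
\end{proof}

\end{document}
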